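\documentclass[12pt,centertags]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,top=3cm,bottom=3cm,left=2cm,right=2cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks[3]

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\cX}{\mathscr{X}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\ov}{\overline}
\newcommand{\p}{\partial}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\FS}{\mathrm{FS}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
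\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Sharp convergence speed and exactly symplectic Kodaira maps]
{Sharp convergence speed of Bergman forms and exactly symplectic Kodaira maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Symplectic Kodaira embedding, Bergman form, renormalized Bochner Laplacian, semi-K\"ahler metric}
\subjclass[2020]{58J60, 53D50}

\begin{abstract}
Lu, Ma and Marinescu proved that on a prequantized compact symplectic manifold with a compatible metric, the Fubini-Study forms induced by the bound states of the renormalized Bochner Laplacian on $L^p$ approach the symplectic form with an error of order at most $1/p^2$. We show that for an arbitrary Riemannian metric this speed holds if and only if an explicit $(2n-2)$-form is closed, and that otherwise the speed is exactly $1/p$. Under the same condition, a perturbation of the metric of size $1/p$ removes the error altogether: the Kodaira map becomes exactly symplectic. For compatible metrics we also compute the coefficient of $1/p^2$.
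\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}\label{s0}

An integral K\"ahler form can be approximated by forms coming from projective space. If $\om$ is the Chern form of a positive line bundle $L$, one embeds the manifold by an orthonormal basis of holomorphic sections of $L^p$, pulls back the Fubini-Study form and divides by $p$. The resulting \emph{Bergman forms} tend to $\om$, by the work of Tian \cite{Tian} and Ruan \cite{Ruan}. The expansion of Catlin \cite{Catlin} and Zelditch \cite{Zelditch} identifies the error as
$\frac{\ii}{16\pi^2p^2}\p\ov\p r^X+\cO(p^{-3})$, where $r^X$ is the scalar curvature, see \cite[\S5.1]{MM07}. One can also make the convergence faster by correcting the data order by order in $1/p$, see \cite{Do01,LM07}. This paper deals with both questions, the exact size of the error and the possibility of removing it, on symplectic manifolds.

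Let $(X,\om)$ be a compact connected symplectic manifold of dimension $2n$. Let $(L,h^L,\nabla^L)$ be a Hermitian line bundle with a Hermitian connection whose curvature is $R^L=-2\pi\ii\,\om$. Let $g$ be \emph{any} Riemannian metric on $X$, with volume form $dv_X$. Define $\mathbf J$ by $\om=g(\mathbf J\cdot,\cdot)$ and set
\begin{equation}\label{0.1}
A=(-\mathbf J^2)^{1/2},\quad J=\mathbf JA^{-1},\quad \Om=g(J\cdot,\cdot),\quad
\tau=\pi\Tr A,\quad \mu=\frac{\om^n}{n!}=\varrho\,dv_X.
\end{equation}
Then $J$ is an almost complex structure preserving $g$ and $\om$. The metric is \emph{compatible} if $A=1$, that is, $g=\om(\cdot,J\cdot)$. In that case $\Om=\om$ and $\varrho=1$. We write $\delta=\varrho^{-1}d^*\varrho$ for the adjoint of $d$ with respect to $g$ and the Liouville measure $\mu$.

Given a potential $V\in\cC^\infty(X,\R)$, the renormalized Bochner Laplacian of Guillemin and Uribe \cite{GU} is
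\begin{equation}\label{0.2}
\Delta_{p,V}=(\nabla^{L^p})^*\nabla^{L^p}-p\tau+V .
\end{equation}
Let $c_0$ be $2\pi$ times the smallest eigenvalue of $A$ over $X$. By \cite{GU} and \cite[Corollary 1.2]{MM02}, there is $C>0$ such that
\begin{equation}\label{0.3}
\operatorname{Spec}(\Delta_{p,V})\subset[-C,C]\cup[2c_0p-C,+\infty).
\end{equation}
The eigensections with eigenvalue in $[-C,C]$ span the space $\mH_p$ of \emph{bound states}. It carries the $L^2$ product, and for large $p$ it defines the Kodaira map and the Bergman form
\begin{equation}\label{0.4}
\Phi_p:X\to\mathbb P(\mH_p^*),\quad \Phi_p(x)=\{s\in\mH_p:s(x)=0\},\qquad
\om_p=\frac1p\Phi_p^*\om_{\FS}.
\end{equation}

Ma and Marinescu \cite[Theorem 3.6]{MM08} proved, for every $g$, that $\Phi_p$ is an embedding for large $p$ and that $\om_p=\om+\cO(p^{-1})$. Analogous results for other spaces of almost holomorphic sections are due to Borthwick and Uribe \cite{BU} and to Shiffman and Zelditch \cite{SZ}. For compatible $g$, Lu, Ma and Marinescu \cite[Theorem 0.1]{LMM} obtained
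\begin{equation}\label{0.5}
\om_p=\om+\cO(p^{-2}),
\end{equation}
an estimate needed by Keller and Lejmi \cite{KL}. The kernel expansions have since been refined and extended \cite{Ko,KMM}, and Grassmannian embeddings of K\"ahler manifolds are treated in \cite{BCLM}. To our knowledge, \eqref{0.5} has remained the best estimate in the symplectic case.

We say that the speed is \emph{exactly} $p^{-r}$ if, for every $\ell$, the quantity $p^r|\om_p-\om|_{\cC^\ell}$ stays between two positive constants for large $p$. Our main theorem finds all the metrics satisfying \eqref{0.5}, and shows that for these the error can be reduced to zero.

\begin{thm}\label{t0.1}
For every Riemannian metric $g$ and every potential $V$,
\begin{equation}\label{0.6}
\om_p=\om-\frac1{4\pi p}\,d\delta\Om+\cO(p^{-2}).
\end{equation}
The following conditions are equivalent.
\begin{itemize}
\item[(a)] $d(\varrho\,\Om^{n-1})=0$.
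\item[(b)] $\om_p=\om+\cO(p^{-2})$.
\item[(c)] There are Riemannian metrics $g_p\to g$ and potentials $V_p\to V$, converging in $\cC^\infty$, such that for all large $p$ the Kodaira map defined on $L^p$ by $(g_p,\nabla^L,V_p)$ satisfies
\begin{equation}\label{0.7}
\Phi_p^*\om_{\FS}=p\,\om .
\end{equation}
\end{itemize}
If they fail, the speed is exactly $p^{-1}$. If they hold, one can take $g_p=g+\cO(p^{-1})$ and $V_p=V+\cO(p^{-\infty})$, with $V_p=V$ when $V$ is constant.
\end{thm}

Compatible metrics satisfy (a), so \eqref{0.7} can be achieved on every prequantized compact symplectic manifold, with $V=0$. If $g$ is compatible and $f$ is not constant, then $e^fg$ violates (a). For $n\geqslant2$, condition (a) says that $\varrho^{1/(n-1)}g$ is semi-K\"ahler (balanced). For a given $J$, the metrics satisfying it correspond bijectively to the closed positive forms of type $(n-1,n-1)$.

Symplectic embeddings into projective space are known to exist \cite{Tischler}, and Moser's theorem \cite{Moser} gives diffeomorphisms $\psi$ such that $\Phi_p\circ\psi$ is symplectic. But $\Phi_p\circ\psi$ is the Kodaira map of the connection $\psi^*\nabla^L$, whose curvature no longer corresponds to $\om$. The point of (c) is that $\nabla^L$ stays fixed.

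For compatible $g$ we also find the next term. Let $\Ric^+$ and $\Ric^-$ be the $J$-invariant and $J$-anti-invariant parts of the Ricci tensor. Consider the $J$-invariant tensors
\[
\Gamma_1(u,v)=\big\langle(\nabla_{e_a}J)u,(\nabla_{e_a}J)v\big\rangle,\qquad
\Gamma_2(u,v)=\big\langle(\nabla_uJ)e_a,(\nabla_vJ)e_a\big\rangle,
\]
where $\{e_a\}$ is an orthonormal frame. Both have trace $|\nabla J|^2$. Set
\begin{equation}\label{0.8}
\begin{split}
\Sigma&=-\frac16\Ric^-+\frac1{18}\Gamma_1-\frac1{72}\Gamma_2,\\
H&=\Big(\frac{r^X}{24}+\frac{|\nabla J|^2}{32}+\frac V2\Big)g+\frac16\Ric^++\frac1{18}\Gamma_1-\frac1{72}\Gamma_2,
\qquad\beta=H(J\cdot,\cdot).
\end{split}
\end{equation}

\begin{thm}\label{t0.2}
If $g$ is compatible, then
\begin{align}
\om_p&=\om-\frac1{4\pi^2p^2}\,dd^*\beta+\cO(p^{-3}),\label{0.9}\\
\frac1p\Phi_p^*g_{\FS}&=g+\frac1{\pi p}\Sigma+\cO(p^{-2}).\label{0.10}
\end{align}
Thus $\om_p=\om+\cO(p^{-3})$ if $d^*\beta=0$, and the speed is exactly $p^{-2}$ otherwise. In all cases the Bergman forms of the metrics $g+H/(\pi p)$ equal $\om+\cO(p^{-3})$, and in Theorem \ref{t0.1} one can take $g_p=g+H/(\pi p)+\cO(p^{-2})$.
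\end{thm}

\begin{cor}\label{c0.3}
Let $g$ be compatible.
\begin{itemize}
\item[(i)] If $J$ is integrable, then $\om_p=\om+\cO(p^{-3})$ if and only if $r^X+4V$ is constant.
\item[(ii)] If $n\geqslant2$, then for $J$ in a $\cC^\infty$ open and dense set of compatible structures, the speed is exactly $p^{-2}$ for every $V$.
\item[(iii)] $\frac1p\Phi_p^*g_{\FS}=g+\cO(p^{-2})$ if and only if $J$ is integrable.
\end{itemize}
\end{cor}

The proof of \eqref{0.5} in \cite{LMM} evaluates a second order coefficient of the Bergman kernel term by term. We use instead an exact identity for eigensections, which gains one power of $p$. With it, \eqref{0.6} follows from the leading term of the kernel alone. This identity is the conservation of momentum, familiar in physics. Identities of this kind are used in the theory of the quantum Hall effect, see e.g.\ \cite{BGR,CLW}. For \eqref{0.7} we follow the scheme of Donaldson \cite{Do01}: a formal solution is corrected by an inverse function theorem with polynomial bounds. To invert the linearized operator, we vary the metric and the connection together so that the bound states hardly move. The connection is restored at the end by Moser's method.

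The paper is arranged as follows. Section \ref{s1} recalls the expansion of the generalized Bergman kernel. Section \ref{s2} contains the conservation law and proves Theorem \ref{t0.1} apart from the construction of $(g_p,V_p)$. Section \ref{s3} treats compatible metrics. In Section \ref{s4} the construction of $(g_p,V_p)$ is reduced to a linear estimate, Theorem \ref{t4.4}, which is proved in Section \ref{s5}.

We use the following notation. Unless a norm is indicated, $\cO(p^{-r})$ is meant in every $\cC^\ell$ norm. Repeated indices are summed. The Hermitian product $h$ of $L^p$ is linear in its first argument, and $\nabla$ denotes $\nabla^{L^p}$ or the Levi-Civita connection. We write $\langle\cdot,\cdot\rangle$ for $g$, extended $\C$-bilinearly, and for the induced product on forms, so that $|\Om|^2=n$ and $\tau=2\pi\langle\om,\Om\rangle$. For symmetric $2$-tensors, $\langle k,k'\rangle=k_{ab}k'_{ab}$ and $(\dv k)_b=\nabla_ak_{ab}$. If $k$ is $J$-invariant, $\widehat k$ is the $2$-form $k(J\cdot,\cdot)$.

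\section{Asymptotic expansion of the generalized Bergman kernel}\label{s1}

We shall let the data $(g,\nabla^L,V)$, and hence $\om$, vary. A family of data is called \emph{bounded} if it is bounded in $\cC^\infty$ and $g$, $A$ are uniformly bounded below. The constant $C$ in \eqref{0.3} is uniform on bounded families.

Fix $x_0\in X$. Take normal coordinates $Z\in T_{x_0}X$ and trivialize $L$ by radial parallel transport. Write $dv_X=\nu(Z)dZ$, so that $\nu=1+\cO(|Z|^2)$. Let $P_p(Z,Z')$ be the kernel of the orthogonal projection onto $\mH_p$ with respect to $dv_X$. With all tensors evaluated at $x_0$, set
\begin{equation}\label{1.1}
\cP(Z,Z')=\varrho\exp\Big(-\frac\pi2\big\langle A(Z-Z'),Z-Z'\big\rangle-\ii\pi\om(Z,Z')\Big).
\end{equation}

\begin{thm}[Ma--Marinescu]\label{t1.1}
There are kernels $\cF_r$, with $\cF_0=\cP$, such that $\cF_r/\cP$ is a polynomial in $(Z,Z')$ with the parity of $r$ and the following holds. For $N,m,\ell\in\N$ and $|Z|,|Z'|\leqslant p^{-1/2}$, the derivatives of order at most $m$ in $(Z,Z')$ of
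\[
p^{-n}P_p(Z,Z')-\sum_{r=0}^Np^{-r/2}\cF_r(\sqrt pZ,\sqrt pZ')\,\nu(Z)^{-1/2}\nu(Z')^{-1/2}
\]
are $\cO(p^{-(N-m+1)/2})$ in the $\cC^\ell$ norm with respect to $x_0$. The coefficients of $\cF_r/\cP$ are universal smooth functions of a finite jet of $(g,\om,V)$ at $x_0$, and the estimates are uniform on bounded families of data.
\end{thm}

This is \cite[Theorems 1.18 and 1.19]{MM08}, see also \cite[Theorem 8.3.8]{MM07}. The uniformity and the smooth dependence on the data are part of the proof there, and are recorded on the diagonal in \cite[Theorem 0.1]{MM08}. Uniformity also follows by applying the bounded geometry version \cite{KMM} to disjoint unions of copies of $X$.

For a section $s$ of $L^p$ define
\[
j(s)=\im h(\nabla s,s),\qquad Q(s)(u,v)=h(\nabla_us,\nabla_vs),\qquad S(s)=\re Q(s).
\]
Let $\{s_i\}$ be an orthonormal basis of $\mH_p$, with $\Delta_{p,V}s_i=\lambda_is_i$. Let $B_p$, $j_p$, $Q_p$, $S_p$ be the sums over $i$ of $|s_i|^2$, $j(s_i)$, $Q(s_i)$, $S(s_i)$. The connection form vanishes at $Z=0$, so at $x_0$,
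\[
B_p=P_p(0,0),\qquad j_p(u)=\im\p_uP_p(0,0),\qquad Q_p(u,v)=\p_u\p'_vP_p(0,0),
\]
where $\p'$ acts on $Z'$. The factors $\nu^{-1/2}$ do not contribute to these derivatives. By parity, Theorem \ref{t1.1} gives expansions in integer powers of $p$,
\begin{equation}\label{1.2}
B_p\sim\sum_{r\geqslant0}b_rp^{n-r},\qquad
\frac{j_p}{B_p}\sim\sum_{r\geqslant0}\alpha_rp^{-r},\qquad
Q_p\sim\sum_{r\geqslant0}\p\p'\cF_{2r}(0,0)\,p^{n+1-r}.
\end{equation}
They are uniform on bounded families, and their coefficients are smooth functions of jets of $(g,\om,V)$. By \eqref{1.1},
\begin{equation}\label{1.3}
b_0=\varrho,\qquad S_p=\pi p^{n+1}\varrho\,g(A\cdot,\cdot)+\cO(p^n).
\end{equation}

Put $\ov\p s=\frac12(\nabla s+\ii\,\nabla s\circ J)$. The second identity below is a pointwise form of the Bochner-Kodaira formula.

\begin{lemma}\label{l1.2}
For every section $s$ of $L^p$,
\begin{align}
\im Q(s)&=-\pi p|s|^2\om-\tfrac12dj(s),\label{1.4}\\
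2|\ov\p s|^2&=|\nabla s|^2-p\tau|s|^2-\langle dj(s),\Om\rangle.\label{1.5}
\end{align}
Moreover, with $\sigma_p=\frac12dB_p+\ii j_p$,
\begin{align}
\Phi_p^*(g_{\FS}-\ii\om_{\FS})&=\frac1\pi\Big(\frac{Q_p}{B_p}-\frac{\sigma_p\otimes\ov\sigma_p}{B_p^2}\Big),\label{1.6}\\
\Phi_p^*\om_{\FS}&=p\om+\frac1{2\pi}d\Big(\frac{j_p}{B_p}\Big).\label{1.7}
\end{align}
The last two formulas hold for any finite dimensional Hermitian space of sections without base points.
\end{lemma}

\begin{proof}
The exterior derivative of $h(\nabla s,s)=\frac12d|s|^2+\ii j(s)$ is $pR^L|s|^2-2\ii\im Q(s)$. This gives \eqref{1.4}. Since $2|\ov\p s|^2=|\nabla s|^2+\im Q(s)(e_a,Je_a)$, \eqref{1.5} follows. At a given point, choose a unit frame of $L^p$ whose covariant derivative vanishes there. Then \eqref{1.6} is the usual expression of the Fubini-Study metric in homogeneous coordinates. Its imaginary part and \eqref{1.4} give \eqref{1.7}.
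\end{proof}

\section{A conservation law and the first coefficient}\label{s2}

\begin{prop}\label{p2.1}
For every metric $g$ and every $p$,
\begin{equation}\label{2.1}
2\pi p\,\om(j_p^\sharp,\cdot)=-\dv S_p+\frac12B_p\,d(p\tau-V)-\frac14\,dd^*dB_p .
\end{equation}
\end{prop}

\begin{proof}
Let $s=s_i$ and $W=\lambda_i+p\tau-V$, so that $\nabla^*\nabla s=Ws$. We compute at a point where the vector fields $e_a$ and $v$ have zero covariant derivative. There $\nabla_{e_a}\nabla_vs=\nabla_v\nabla_{e_a}s-2\pi\ii p\,\om(e_a,v)s$, and hence
\begin{align*}
(\dv S(s))(v)&=-\re h(Ws,\nabla_vs)+\re h(\nabla_{e_a}s,\nabla_{e_a}\nabla_vs)\\
&=-\tfrac12W\,v(|s|^2)+\tfrac12v(|\nabla s|^2)-2\pi p\,\om(j(s)^\sharp,v).
\end{align*}
Substituting $|\nabla s|^2=W|s|^2-\frac12d^*d|s|^2$, we get
\[
\dv S(s)=\tfrac12|s|^2dW-\tfrac14dd^*d|s|^2-2\pi p\,\om(j(s)^\sharp,\cdot).
\]
The form $dW$ does not depend on $i$, and summing over $i$ gives \eqref{2.1}.
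\end{proof}

\begin{prop}\label{p2.2}
We have $\alpha_0=-\frac12\delta\Om$.
\end{prop}

\begin{proof}
By \eqref{1.2} and \eqref{1.3}, the coefficient of $p^{n+1}$ in \eqref{2.1} reads
\begin{equation}\label{2.2}
2\pi\varrho\,\om(\alpha_0^\sharp,\cdot)=-\pi\dv\big(\varrho\,g(A\cdot,\cdot)\big)+\tfrac12\varrho\,d\tau.
\end{equation}
In an orthonormal frame, $g(Ae_a,e_c)=\Om_{ab}\om_{cb}$ and $\Tr A=\Om_{ab}\om_{ab}$. From $d\om=0$ we get $\Om_{ab}\nabla_a\om_{cb}=\frac12\Om_{ab}\nabla_c\om_{ab}$. The form $\nabla_c\Om$ is $J$-anti-invariant, hence orthogonal to $\om$. So $\Om_{ab}\nabla_c\om_{ab}=e_c(\Tr A)$, and
\[
\nabla_a(\varrho\,\Om_{ab}\om_{cb})=\varrho\,\om\big((\delta\Om)^\sharp,e_c\big)+\frac{\varrho}{2\pi}\,e_c(\tau).
\]
The terms in $d\tau$ cancel in \eqref{2.2}, and the claim follows since $\om$ is nondegenerate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t0.1}, first part]
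Formula \eqref{0.6} follows from \eqref{1.2}, \eqref{1.7} and Proposition \ref{p2.2}. Since $*\Om=\Om^{n-1}/(n-1)!$, condition (a) means $\delta\Om=0$. This is equivalent to $d\delta\Om=0$, because
\[
\int_X\langle d\delta\Om,\Om\rangle\mu=\int_X|\delta\Om|^2\mu .
\]
Hence (a) and (b) are equivalent, and the speed is exactly $p^{-1}$ when they fail. Under (c), the data $(g_p,\nabla^L,V_p)$ form a bounded family. So \eqref{1.2} and \eqref{1.7} give $d\alpha_0(g_p)=\cO(p^{-1})$. In the limit $d\alpha_0(g)=0$, which is (a).
\end{proof}

We shall need the variation of $\alpha_0$. Let $k$ be a $J$-invariant symmetric tensor. The metrics $g+tk$ define the same $J$ for small $t$. For a fixed $2$-form $\psi$ we have $\langle\psi,\Om\rangle=\frac12\Tr_g\psi(\cdot,J\cdot)$. Denoting by a dot the derivative at $t=0$, we get
\begin{equation}\label{2.3}
\langle\psi,\Om\rangle^{\boldsymbol\cdot}=-\langle\psi,\widehat k\rangle,\qquad
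(\log\varrho)^{\boldsymbol\cdot}=-\langle\widehat k,\Om\rangle.
\end{equation}
Now differentiate $\int_X\langle\alpha_0,\eta\rangle\mu=-\frac12\int_X\langle d\eta,\Om\rangle\mu$, for a fixed $1$-form $\eta$. This yields
\begin{equation}\label{2.4}
\dot\alpha_0=\tfrac12\delta\widehat k\qquad\text{if }\delta\Om=0.
\end{equation}

\begin{rem}\label{r2.3}
A natural modification of the operator has speed $\cO(p^{-2})$ for \emph{every} metric. Put $\theta=\frac12\delta\Om$. By \eqref{1.5},
\[
2\int_X|\ov\p s|^2\mu=\int_X\Big(|\nabla s-\ii\theta s|^2-(p\tau+|\theta|^2)|s|^2\Big)\mu .
\]
Let $\ov\p^*$ be the adjoint of $\ov\p$ for $g$ and $\mu$. After conjugation by $\varrho^{1/2}$, the operator $2\ov\p^*\ov\p$ is the renormalized Bochner Laplacian for $g$, the connection $\nabla^L-\ii\theta/p$, and a potential which stays bounded in $\cC^\infty$. Applying \eqref{0.6} to this bounded family, we find that its Bergman forms equal
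$\om+\frac1{2\pi p}d\theta-\frac1{4\pi p}d\delta\Om+\cO(p^{-2})=\om+\cO(p^{-2})$.
\end{rem}

\section{Proof of Theorem \ref{t0.2}}\label{s3}

In this section $g$ is compatible. Then $\alpha_0=0$ and $j_p=p^{n-1}\alpha_1+\cO(p^{n-2})$. By \eqref{1.2}--\eqref{1.4} there is a real symmetric tensor $\Sigma'$ such that
\begin{equation}\label{3.1}
Q_p=\pi pB_p(g-\ii\om)+p^n\Sigma'+\cO(p^{n-1}).
\end{equation}
We first show that $\Sigma'=\Sigma$. We use the formula \cite[Theorem 0.2]{MM08}
\begin{equation}\label{3.2}
b_1=\frac1{8\pi}\Big(r^X+\frac14|\nabla J|^2\Big).
\end{equation}

\subsection{The invariant part of $\Sigma'$}
Take complex coordinates $z$ on $T_{x_0}X$ with $|Z|^2=\sum|z_a|^2$, and write $\p_a=\p/\p z_a$, $\ov\p_a=\p/\p\ov z_a$. The tensor $\langle(\nabla_\cdot J)\cdot,\cdot\rangle$ has type $(3,0)+(0,3)$, by \cite[Lemma 3.1]{LMM}. Its components $N_{abc}=\langle(\nabla_{\p_a}J)\p_b,\p_c\rangle$ are skew in $b,c$, and their cyclic sum is zero because $d\om=0$.

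The operator with kernel $\cP$ is the orthogonal projection onto the functions $f(z)e^{-\pi|z|^2/2}$ in $L^2(\C^n)$ with $f$ holomorphic. We recall two facts from \cite[(8.3.65), (8.3.67)]{MM07}, see also \cite[\S2 and the proof of Lemma 3.2]{LMM}. First, $\cF_2$ is the sum of $\mathscr M\mathscr M^*$ and of five operators, each having $\cP$ as its first or last factor. Second, the operator $\mathscr M$, denoted there by $\cL^{-1}\cP^\perp\mathcal O_1\cP$, has the kernel
\[
\mathscr M(Z,Z')=-\frac{\ii\pi}3\,\ov{N_{cda}}\,(\ov z_c+\ov z'_c)\,\ov z'_d\,\ov z_a\,\cP(Z,Z').
\]

The form $g-\ii\om$ vanishes on $(\ov\p_a,\p_b)$. So \eqref{1.2} and \eqref{3.1} give
$\Sigma'(\ov\p_a,\p_b)=\frac{\p^2\cF_2}{\p\ov z_a\p z'_b}(0,0)$.
A kernel with first factor $\cP$ is killed by $\p/\p\ov z_a$ at $Z=0$. One with last factor $\cP$ is killed by $\p/\p z'_b$ at $Z'=0$. Thus only $\mathscr M\mathscr M^*$ contributes, and
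\begin{equation}\label{3.3}
\Sigma'(\ov\p_a,\p_b)=\frac{\pi^2}9\,\ov{N_{cda}}N_{efb}\int_{\C^n}\ov z_c\ov z_dz_ez_f\,e^{-\pi|z|^2}dZ
=\frac19\,\ov{N_{cda}}\,(N_{cdb}+N_{dcb}).
\end{equation}
On the other hand, $|\p_a|^2=\frac12$ and $N_{bcd}=N_{dcb}-N_{cdb}$, so
\[
\Gamma_1(\ov\p_a,\p_b)=4\,\ov{N_{cda}}N_{cdb},\qquad
\Gamma_2(\ov\p_a,\p_b)=4\,\ov{N_{acd}}N_{bcd}=8\,\ov{N_{cda}}(N_{cdb}-N_{dcb}).
\]
Comparing with \eqref{3.3}, we obtain
\begin{equation}\label{3.4}
(\Sigma')^+=\frac1{18}\Gamma_1-\frac1{72}\Gamma_2,\qquad\Tr\Sigma'=\frac1{24}|\nabla J|^2 .
\end{equation}
The trace agrees with the density of states computed in \cite[Theorem 0.2]{MM08}.

\subsection{The anti-invariant part of $\Sigma'$}
Let $k$ be a $J$-anti-invariant symmetric tensor, viewed as an endomorphism. The metrics $g_t=g(e^{tk}\cdot,\cdot)$ are compatible, with $J_t=Je^{tk}$, and they all have $dv_X=\mu$ and $\tau=2\pi n$. Let $E_p(t)=\sum_i\lambda_i$ be the trace of $\Delta_{p,V}$ on $\mH_p$ for $g_t$. By \eqref{3.1} and \eqref{3.4},
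\[
E_p(t)=\int_X\big(\Tr S_p+(V-2\pi np)B_p\big)\mu=p^n\int_X\Big(\frac1{24}|\nabla J_t|^2+V\Big)\mu+\cO(p^{n-1}).
\]
By the gap \eqref{0.3}, $E_p$ is smooth in $t$, and its derivative is the trace on $\mH_p$ of the derivative of the quadratic form. Since $\p_tg_t$ is trace free,
\[
\frac{dE_p}{dt}=-\int_X\langle\p_tg_t,S_p\rangle\mu=-p^n\int_X\langle\p_tg_t,\Sigma'_t\rangle\mu+\cO(p^{n-1}).
\]
Both estimates are uniform for $|t|\leqslant1$. Integrate the second in $t$, compare the coefficients of $p^n$, and differentiate at $t=0$. This gives
\begin{equation}\label{3.5}
\frac1{24}\frac d{dt}\Big|_{t=0}\int_X|\nabla J_t|^2\mu=-\int_X\langle k,\Sigma'\rangle\mu .
\end{equation}

The left side is found as in Blair and Ianu\c s \cite{BI}. By the gap, $\dim\mH_p=\int_XB_p\,\mu$ does not depend on $t$, so neither does $\int_Xb_1\mu$. By \eqref{3.2} and the first variation of the total scalar curvature,
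\[
\frac d{dt}\Big|_{t=0}\int_X|\nabla J_t|^2\mu=-4\frac d{dt}\Big|_{t=0}\int_Xr^X\mu=4\int_X\langle k,\Ric\rangle\mu .
\]
As $k$ is arbitrary, \eqref{3.5} gives $(\Sigma')^-=-\frac16\Ric^-$. Together with \eqref{3.4}, this proves $\Sigma'=\Sigma$.

\subsection{End of the proof}
Since $\sigma_p=\cO(p^{n-1})$, \eqref{0.10} follows from \eqref{1.6} and \eqref{3.1}. Next, $\om(\alpha_1^\sharp,\cdot)=-\alpha_1\circ J$, so the coefficient of $p^n$ in \eqref{2.1} gives
\begin{equation}\label{3.6}
2\pi\,\alpha_1\circ J=d\Big(\pi b_1+\frac V2\Big)+\dv\Sigma=\dv H .
\end{equation}
The last equality uses \eqref{3.2} and the Bianchi identity $\dv\Ric^-=\frac12dr^X-\dv\Ric^+$. Since $H$ is $J$-invariant,
\[
(d^*\beta)(v)=(\dv H)(Jv)+H\big(e_a,(\nabla_{e_a}J)v\big).
\]
The last term is zero, because $H$ has type $(1,1)$ and $\nabla J$ has type $(3,0)+(0,3)$. Therefore
\begin{equation}\label{3.7}
\alpha_1=-\frac1{2\pi}d^*\beta,
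\end{equation}
and \eqref{0.9} follows from \eqref{1.7}. The dichotomy holds because $dd^*\beta=0$ only if $d^*\beta=0$.

For the metrics $g+H/(\pi p)$, \eqref{1.2} and \eqref{2.4} give
$j_p/B_p=p^{-1}\big(\frac1{2\pi}d^*\beta+\alpha_1\big)+\cO(p^{-2})=\cO(p^{-2})$.
Hence their Bergman forms are $\om+\cO(p^{-3})$. The assertion about $g_p$ will follow from \eqref{3.7} by taking $k_1=H/\pi$ in Lemma \ref{l4.2}. \qed

\begin{proof}[Proof of Corollary \ref{c0.3}]
If $J$ is integrable, then $\Sigma=0$ and \eqref{3.6} gives $\dv H=\frac18d(r^X+4V)$. This proves (i). Part (iii) follows from \eqref{0.10} and $\Tr\Sigma=\frac1{24}|\nabla J|^2$.

By \eqref{3.6}, if $d(\dv\Sigma)\neq0$ then $d^*\beta\neq0$ for every $V$. This condition on $J$ is open, and we show that it is dense. Take normal coordinates $x$ at a point where $J\p_{x_1}=\p_{x_2}$ and $J\p_{x_3}=\p_{x_4}$. Choose a $J$-anti-invariant symmetric tensor $k$ whose only nonzero entries modulo $\cO(|x|^5)$ are, up to symmetry, $k_{13}=-k_{24}=x_1^4/24$. Replace $g$ by $g(e^{tk}\cdot,\cdot)$. Modulo $\cO(|x|^3)$, the tensors $\Gamma_1,\Gamma_2$ are unchanged, and $\Ric_{ab}$ changes by
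\[
\frac t2\big(\p_{x_c}\p_{x_a}k_{cb}+\p_{x_c}\p_{x_b}k_{ca}-\p_{x_c}\p_{x_c}k_{ab}\big).
\]
The only nonzero entry of this tensor is $tx_1^2/4$, for $\{a,b\}=\{2,4\}$. So $\Sigma_{13}$ and $-\Sigma_{24}$ change by $tx_1^2/48$, and $d(\dv\Sigma)$ changes at $x=0$ by $\frac t{24}dx_1\wedge dx_3$. It is therefore nonzero for all but at most one value of $t$. This proves (ii).
\end{proof}

\section{Proof of Theorem \ref{t0.1}}\label{s4}

From now on $g$ is any metric with $\delta\Om=0$, and we construct $(g_p,V_p)$. The $L^2$ norm $\|\cdot\|$, the operator $\delta$, the Hodge decomposition and the Green operator $G$ of $d\delta+\delta d$ all refer to this fixed $g$ and to $\mu$. Thus $\Pi=\delta Gd$ is the orthogonal projection onto coexact $1$-forms. We write $\Lambda\psi=\langle\psi,\Om\rangle$.

\subsection{A formal solution}

\begin{lemma}\label{l4.1}
There is a pseudodifferential operator $K$ of order $-1$ which sends each real coexact $1$-form $\theta$ to a real $J$-invariant symmetric tensor $k=K\theta$ satisfying
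\begin{equation}\label{4.1}
\delta\widehat k=-2\theta,\qquad\delta d\Lambda\widehat k=-2\Lambda d\theta .
\end{equation}
\end{lemma}

\begin{proof}
Since $\delta\Om=0$, we have $\int_X\Lambda d\theta\,\mu=0$. So $f=-2G\Lambda d\theta$ solves $\delta df=-2\Lambda d\theta$. It suffices to find a $J$-invariant $2$-form $\widehat k$ with $\Lambda\widehat k=f$ and $\delta\widehat k=-2\theta$.

For a function $\phi$ we have $\delta(\phi\Om)=d\phi\circ J$. Pairing two such forms gives $\Lambda d\delta(\phi\Om)=\delta d\phi$. If $n=1$, then $-2\theta=\delta(\phi\Om)$ for some $\phi$. Hence $\phi-f$ is constant, and $\widehat k=f\Om$ works.

Let $n\geqslant2$. Let $\pi_0$ be the orthogonal projection onto the $J$-invariant $2$-forms orthogonal to $\Om$. A real $2$-form with $\pi_0\psi=0$ can be written $\psi=\psi^{2,0}+\psi^{0,2}+\phi\Om$, and
\begin{equation}\label{4.2}
\psi\wedge\psi\wedge\om^{n-2}=2\psi^{2,0}\wedge\psi^{0,2}\wedge\om^{n-2}+\phi^2\,\Om^2\wedge\om^{n-2}.
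\end{equation}
As $\om$ and $\Om$ are positive $(1,1)$-forms, this is a positive multiple of $\mu$ wherever $\psi\neq0$.

Consider the self-adjoint operator $\mathcal D=\delta\pi_0d+d\delta$ on $1$-forms. If $\eta$ lies in the kernel of its symbol at $\xi\neq0$, then $\pi_0(\xi\wedge\eta)=0$ and $\langle\xi,\eta\rangle=0$. By \eqref{4.2}, $\xi\wedge\eta=0$, so $\eta=0$. Thus $\mathcal D$ is elliptic. If $\mathcal D\eta=0$, then $\pi_0d\eta=0$ and $\delta\eta=0$. By \eqref{4.2} and Stokes' theorem, $\eta$ is harmonic. Hence for the coexact form $\zeta=-2\theta-\frac1n\delta(f\Om)$ there is a unique solution of $\mathcal D\eta=\zeta$ orthogonal to the harmonic forms. The form $d\delta\eta=\zeta-\delta\pi_0d\eta$ is both exact and coexact, so it vanishes. Then $\widehat k=\frac fn\Om+\pi_0d\eta$ has the required properties, and it depends on $\theta$ through an operator of order $-1$.
\end{proof}

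\begin{lemma}\label{l4.2}
There are $J$-invariant metrics $\widetilde g_p\sim g+\sum_{r\geqslant1}p^{-r}k_r$ such that, for the data $(\widetilde g_p,\nabla^L,V)$, we have $\Pi(j_p/B_p)=\cO(p^{-\infty})$. For $k_1$ one can take any $J$-invariant symmetric tensor with $\delta\widehat k_1=-2\Pi\alpha_1$.
\end{lemma}

\begin{proof}
Substitute the series for $\widetilde g_p$ into $\sum\alpha_rp^{-r}$ and expand by Taylor's formula. The constant term is $\alpha_0(g)=0$. By \eqref{2.4}, the coefficient of $p^{-r}$ is $\frac12\delta\widehat k_r+\gamma_r$, where $\gamma_1=\alpha_1$ and $\gamma_r$ depends only on $k_1,\dots,k_{r-1}$. The choice $k_r=K\Pi\gamma_r$ cancels its coexact part. Borel's lemma provides $\widetilde g_p$ with the resulting expansion. These metrics form a bounded family, so the uniformity of \eqref{1.2} gives the claim.
\end{proof}

\subsection{A fixed point problem}
Let $|\cdot|_m$ be the H\"older norm of $\cC^{m,1/2}$. On sections of $L^p$ it is defined by a fixed finite atlas and the $p$-th powers of fixed unit frames of $L$. For $m\geqslant2$, let $\cX^m$ be the Banach space of real coexact $1$-forms of class $\cC^{m,1/2}$. Below, $p$ is large and $M$ denotes exponents which depend on $m$ but not on $p$. They may increase from line to line. We use the interpolation inequality
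\begin{equation}\label{4.3}
|\eta|_m\leqslant\varepsilon|\eta|_{m+1}+C\varepsilon^{-M}\|\eta\|,\qquad0<\varepsilon<1.
\end{equation}

For small $\theta\in\cX^m$, set
\[
g_\theta=\widetilde g_p+K\theta,\qquad\nabla^L_\theta=\nabla^L-\frac{\ii}p\theta,\qquad
\om_\theta=\frac{\ii}{2\pi}(\nabla^L_\theta)^2=\om+\frac{d\theta}{2\pi p},
\]
and define $\varrho_\theta$ by $\mu=\varrho_\theta\,dv_{g_\theta}$. Conjugate the renormalized Bochner Laplacian of $(g_\theta,\nabla^L_\theta,V)$ by the unitary map $s\mapsto\varrho_\theta^{1/2}s$. We obtain a self-adjoint operator $D_\theta$ on the fixed space $L^2(X,L^p;\mu)$, with quadratic form
\begin{equation}\label{4.4}
q_\theta(s)=\int_X\Big(\big|\nabla s-\ii\theta s+\tfrac12(d\log\varrho_\theta)s\big|^2_{g_\theta}
+\big(V-p\tau(g_\theta,\om_\theta)\big)|s|^2\Big)\mu .
\end{equation}
Let $\mH_{p,\theta}$ be its spectral space for the disc $|\lambda|<c_0p$, and let $\Phi_{p,\theta}$ be the corresponding Kodaira map. Let $B_{p,\theta}$ and $j_{p,\theta}$ be formed from an orthonormal basis of $\mH_{p,\theta}$ with the \emph{unperturbed} connection $\nabla$. Multiplying all sections by one positive function changes neither the Kodaira map nor the quotient $j/B$. By \eqref{1.7}, we may define
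\begin{equation}\label{4.5}
\Theta_p(\theta)=\Pi\Big(\frac{j_{p,\theta}}{B_{p,\theta}}\Big)=2\pi\,\delta G\big(\Phi_{p,\theta}^*\om_{\FS}-p\om\big).
\end{equation}
Then $\Theta_p(0)=\cO(p^{-\infty})$ by Lemma \ref{l4.2}, and
\begin{equation}\label{4.6}
\Theta_p(\theta)=\theta\quad\Longrightarrow\quad\Phi_{p,\theta}^*\om_{\FS}=p\,\om_\theta .
\end{equation}

\begin{lemma}\label{l4.3}
For each $m\geqslant2$ there is $M$ such that, for large $p$, $\Theta_p$ is a smooth map from the ball $\{|\theta|_m<p^{-M}\}$ of $\cX^m$ to $\cX^{m+1}$, with first and second derivatives bounded by $p^M$.
\end{lemma}

\begin{proof}
The operator $K$ maps $\cC^{m,1/2}$ to $\cC^{m+1,1/2}$. The coefficients of $D_\theta$ are smooth functions of the $2$-jet of $K\theta$ and the $1$-jet of $\theta$. Hence $\theta\mapsto D_\theta$ is a smooth map from a fixed ball of $\cX^m$ to the bounded operators $\cC^{m+1,1/2}\to\cC^{m-1,1/2}$, with first and second derivatives bounded by $p^M$.

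In our frames, the principal part of $D_0$ is uniformly elliptic and bounded in $\cC^\infty$, and the other coefficients are $\cO(p^2)$. The Schauder estimates and \eqref{4.3} give, for $|\lambda|\leqslant c_0p$,
\[
|u|_{m+1}\leqslant p^M\big(|(\lambda-D_0)u|_{m-1}+\|u\|\big).
\]
In particular an orthonormal eigenbasis $\{s_i\}$ of $\mH_{p,0}$ satisfies $|s_i|_{m+1}\leqslant p^M$. On the circle $|\lambda|=c_0p$, the resolvent of $D_0$ is bounded on $L^2$ by \eqref{0.3}. So it has norm at most $p^M$ from $\cC^{m-1,1/2}$ to $\cC^{m+1,1/2}$. By the Neumann series, the same holds for $(\lambda-D_\theta)^{-1}$ and for its first two derivatives in $\theta$, as long as $|\theta|_m<p^{-M}$. The bounds pass to the projection
\[
P_\theta=\frac1{2\pi\ii}\int_{|\lambda|=c_0p}(\lambda-D_\theta)^{-1}d\lambda
\]
onto $\mH_{p,\theta}$, whose rank is constant and $\cO(p^n)$.

After increasing $M$, the Gram matrix of the sections $P_\theta s_i$ is within $\frac12$ of the identity in operator norm. Applying its inverse square root gives an orthonormal basis of $\mH_{p,\theta}$ in $\cC^{m+1,1/2}$, smooth in $\theta$, with the same kind of bounds. By \eqref{1.2}, after increasing $M$ once more, $B_{p,\theta}\geqslant p^n/C$. Formula \eqref{1.6} involves only this basis and its first derivatives. So $\theta\mapsto\Phi_{p,\theta}^*\om_{\FS}$ is smooth with values in $\cC^{m,1/2}$, with first and second derivatives bounded by $p^M$. Finally, $\delta G$ gains one derivative.
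\end{proof}

Let $T_p$ be the derivative of $\Theta_p$ at $0$. The next estimate is proved in Section \ref{s5}.

\begin{thm}\label{t4.4}
For large $p$ we have $\|T_p\theta\|\leqslant\frac12\|\theta\|$ for all $\theta\in\cX^2$.
\end{thm}

\subsection{End of the proof}
Fix $m\geqslant2$ and suppose that $\theta-T_p\theta=\zeta$ in $\cX^m$. Theorem \ref{t4.4} gives $\|T_p\theta\|\leqslant\|\zeta\|$. Apply \eqref{4.3} to $T_p\theta$ and use Lemma \ref{l4.3}:
\[
|\theta|_m\leqslant|\zeta|_m+\varepsilon p^M|\theta|_m+C\varepsilon^{-M}\|\zeta\|.
\]
With $\varepsilon=\frac12p^{-M}$, this bounds $|\theta|_m$ by a power of $p$ times $|\zeta|_m$. Since $T_p$ is compact on $\cX^m$, the operator $1-T_p$ is invertible, and after increasing $M$ its inverse has norm at most $p^M$.

The fixed points of $\Theta_p$ are those of
\[
F_p(\theta)=(1-T_p)^{-1}\big(\Theta_p(\theta)-T_p\theta\big).
\]
On the ball $|\theta|_m\leqslant p^{-2M-1}$, the derivative of $F_p$ has norm at most $1/p$, and $F_p(0)=\cO(p^{-\infty})$. So $F_p$ is a contraction of this ball. Its unique fixed point has norm at most $2|F_p(0)|_m$.

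Let $\theta_p$ be the fixed point for $m=2$. It is smooth. Indeed, if $\theta_p\in\cX^m$, then the eigensections of $D_{\theta_p}$ are $\cC^{m+1,1/2}$ by Schauder theory, so $\theta_p=\Theta_p(\theta_p)\in\cX^{m+1}$. By uniqueness, for each $m$ the fixed point in $\cX^m$ equals $\theta_p$ once $p$ is large. Hence $\theta_p=\cO(p^{-\infty})$. In particular the data $(g_{\theta_p},\nabla^L_{\theta_p},V)$ form a bounded family, and $\varrho_{\theta_p}^{1/2}\mH_{p,\theta_p}$ is their space of bound states.

It remains to restore the connection. Write $\theta=\theta_p$ and define vector fields $\xi_t$ by
\[
\om_{t\theta}(\xi_t,\cdot)=-\frac{\theta}{2\pi p},\qquad0\leqslant t\leqslant1.
\]
Let $\psi_p$ be the time one map of their flow, so that $\psi_p=\mathrm{id}+\cO(p^{-\infty})$. The connections $\nabla^L_{t\theta}$ define a connection on the pull-back of $L$ to $X\times[0,1]$, with curvature $-2\pi\ii\big(\om_{t\theta}+dt\wedge\theta/(2\pi p)\big)$. Since $\theta(\xi_t)=0$, the contraction of this form with $\p_t+\xi_t$ vanishes. Parallel transport along the flow lines is therefore a unitary isomorphism
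\[
(L,\nabla^L)\simeq\psi_p^*(L,\nabla^L_\theta)
\]
which preserves the connections. In particular $\psi_p^*\om_\theta=\om$.

Set $g_p=\psi_p^*g_\theta$ and $V_p=V\circ\psi_p$. The renormalized Bochner Laplacian of $(g_p,\nabla^L,V_p)$ is the pull-back of that of $(g_\theta,\nabla_\theta^L,V)$. Its Kodaira map is thus $\Phi_{p,\theta}\circ\psi_p$, up to a unitary transformation. By \eqref{4.6}, it pulls $\om_{\FS}$ back to $p\,\psi_p^*\om_\theta=p\om$. Finally $g_p=\widetilde g_p+\cO(p^{-\infty})$ and $V_p=V+\cO(p^{-\infty})$, with $V_p=V$ if $V$ is constant. This completes the proof of Theorems \ref{t0.1} and \ref{t0.2}, given Theorem \ref{t4.4}. \qed

\begin{rem}
The metrics $g_p$ are $J$-invariant up to $\cO(p^{-\infty})$, but in general they cannot be exactly $J$-invariant. If $n=1$ and $V=0$, then \eqref{1.5} shows that $\Delta_{p,0}=2\ov\p^*\ov\p$ for every $J$-invariant metric. The Kodaira map is then holomorphic, and \eqref{0.7} forces $\om$ to be real analytic with respect to $J$.
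\end{rem}

\section{Proof of Theorem \ref{t4.4}}\label{s5}

We show that $T_p$ is small on forms of high frequency, uniformly in $p$, and that it tends to zero on each fixed smooth form. Let $\theta\in\cX^2$ and $k=K\theta$. A dot denotes the derivative at $t=0$ along the path $t\theta$. Constants $C$ are independent of $p$ and $\theta$. We use the pointwise quantities
\[
e=|k|+|\nabla k|+|\theta|,\qquad[s]=|\nabla s|+\sqrt p\,|s|.
\]
Since $K$ has order $-1$, we have $\|e\|\leqslant C\|\theta\|$.

\subsection{Variation of the quadratic form}

\begin{lemma}\label{l5.1}
The sesquilinear form associated with $\dot q$ satisfies
\begin{equation}\label{5.1}
|\dot q(s,u)|\leqslant C\int_X\Big(|k|\,|\ov\p s|+\big(p^{-1/2}|k|+p^{-1}e\big)[s]\Big)[u]\,\mu .
\end{equation}
\end{lemma}

\begin{proof}
With all products taken for $g_\theta$, the integrand of \eqref{4.4} is
\[
|\nabla s|^2-p\tau(g_\theta,\om_\theta)|s|^2-2\langle\theta,j(s)\rangle
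+\tfrac12\langle d\log\varrho_\theta,d|s|^2\rangle
+\big(|\theta|^2+\tfrac14|d\log\varrho_\theta|^2+V\big)|s|^2 .
\]
The metrics $g_{t\theta}$ are $J$-invariant. By \eqref{1.5} and \eqref{2.3}, the variation of the metric in the first two terms contributes $2(|\ov\p s|^2)^{\boldsymbol\cdot}-\langle dj(s),\widehat k\rangle$. When $\om$ varies and the metric is fixed, the variation of $\Om$ is $J$-anti-invariant, hence orthogonal to $\om$. So the variation of $\om_{t\theta}$ changes $p\tau=2\pi p\langle\om,\Om\rangle$ by $\Lambda d\theta$. Using \eqref{2.3} again for $\varrho_\theta$, we get
\begin{equation}\label{5.2}
\begin{split}
\dot q(s)&=\int_X\big(2(|\ov\p s|^2)^{\boldsymbol\cdot}+R(s)\big)\mu-I(s),\\
I(s)&=\int_X\Big(\langle dj(s),\widehat k\rangle+\Lambda d\theta\,|s|^2+2\langle\theta,j(s)\rangle
+\tfrac12\langle d\Lambda\widehat k,d|s|^2\rangle\Big)\mu,\\
R(s)&=-\tfrac12k\big((d\log\varrho_0)^\sharp,(d|s|^2)^\sharp\big)+\tfrac14\big(|d\log\varrho_{t\theta}|^2\big)^{\boldsymbol\cdot}|s|^2 .
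\end{split}
\end{equation}
In \eqref{5.2} the metric operations, including $\Lambda$, are those of $\widetilde g_p$.

After polarization, $(|\ov\p s|^2)^{\boldsymbol\cdot}$ is bounded by $C|k||\ov\p s|[u]$. The term $R$ is bounded by $C|k|(|\nabla s||u|+|s||\nabla u|)+Ce|s||u|$. Both are controlled by the integrand of \eqref{5.1}.

If $\widetilde g_p$ is replaced by $g$ in $I$, integration by parts turns $I(s)$ into
\[
\int_X\Big(\langle j(s),\delta\widehat k+2\theta\rangle+\big(\Lambda d\theta+\tfrac12\delta d\Lambda\widehat k\big)|s|^2\Big)\mu,
\]
which is zero by \eqref{4.1}. As $\widetilde g_p-g=\cO(p^{-1})$, the true $I$ is thus a sum of four terms of the same shape, with smooth coefficients which are $\cO(p^{-1})$. In the first two we integrate by parts once, to remove $d$ from $j(s)$ and from $\theta$. This gives $|I(s,u)|\leqslant Cp^{-1}\int_Xe\,[s][u]\,\mu$, and \eqref{5.1} follows.
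\end{proof}

\subsection{A uniform bound}
Let $\{s_i\}$ be an orthonormal basis of $\mH_{p,0}$ with $D_0s_i=\lambda_is_i$. Then $|\lambda_i|\leqslant C$, and the sections $\varrho_0^{1/2}s_i$ are the bound states for $\widetilde g_p$. By \eqref{1.2}, \eqref{1.3} and \eqref{1.5}, we have pointwise
\begin{equation}\label{5.3}
B_{p,0}\geqslant\frac{p^n}C,\qquad|j_{p,0}|\leqslant Cp^n,\qquad
\sum_i[s_i]^2\leqslant Cp^{n+1},\qquad\sum_i|\ov\p s_i|^2\leqslant Cp^n .
\end{equation}
For the last bound, note that the terms of order $p^{n+1}$ cancel in $\Tr S_p-p\tau B_p$.

Differentiating the contour integral for $P_\theta$ gives
\[
\dot P=\sum_i\big(u_i\otimes s_i^*+s_i\otimes u_i^*\big),\qquad
u_i\perp\mH_{p,0},\qquad(D_0-\lambda_i)u_i=-(1-P_0)\dot Ds_i .
\]
For $u\perp\mH_{p,0}$ we have $q_0(u)\geqslant c_0p\|u\|^2$ by \eqref{0.3}. Also $\|\nabla u\|^2\leqslant Cq_0(u)+Cp\|u\|^2$ by \eqref{4.4}. Hence, for large $p$,
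\[
\int_X[u_i]^2\mu\leqslant C\big(q_0(u_i)-\lambda_i\|u_i\|^2\big)=C|\dot q(s_i,u_i)| .
\]
Put $U=(\sum_i[u_i]^2)^{1/2}$ and sum over $i$. By \eqref{5.1}, \eqref{5.3} and the Cauchy-Schwarz inequality,
\[
\|U\|^2\leqslant Cp^{n/2}\int_X\big(|k|+p^{-1/2}e\big)U\mu,\qquad\text{so}\qquad
\|U\|\leqslant Cp^{n/2}\big(\|k\|+p^{-1/2}\|\theta\|\big).
\]
The variations of $B_{p,\theta}$ and $j_{p,\theta}$ are
\[
\dot B=2\re\sum_ih(u_i,s_i),\qquad\dot j=\im\sum_i\big(h(\nabla u_i,s_i)+h(\nabla s_i,u_i)\big).
\]
Thus $|\dot B|+|\dot j|\leqslant Cp^{-1/2}\sum_i[s_i][u_i]\leqslant Cp^{n/2}U$. With \eqref{4.5} and \eqref{5.3}, this yields
\begin{equation}\label{5.4}
\|T_p\theta\|\leqslant C\big(\|K\theta\|+p^{-1/2}\|\theta\|\big).
\end{equation}

\subsection{Fixed smooth forms}

\begin{lemma}\label{l5.2}
For each smooth real coexact $1$-form $\theta$, we have $\|T_p\theta\|=\cO(p^{-1})$.
\end{lemma}

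\begin{proof}
Here the constants may depend on $\theta$. By Lemma \ref{l4.3}, there is an integer $M$ such that $f_p(t)=\Theta_p(t\theta)$ satisfies $\|f_p''(t)\|\leqslant Cp^M$ for $|t|\leqslant p^{-M-1}$. For these $t$, the data $(g_{t\theta},\nabla^L_{t\theta},V)$ form a bounded family. Computing $j$ with $\nabla^L_{t\theta}$ instead of $\nabla^L$ replaces $j/B$ by $j/B-t\theta$. So \eqref{1.2} gives, uniformly in $t$,
\[
f_p(t)=\phi_p(t)+\cO(p^{-M-2}),\qquad
\phi_p(t)=t\theta+\Pi\sum_{r=0}^{M+1}p^{-r}\alpha_r(g_{t\theta},\om_{t\theta},V).
\]
The second derivative of $\phi_p$ is bounded. Taylor's formula for $f_p-\phi_p$ between $t=0$ and $t=p^{-M-1}$ gives $\|f_p'(0)-\phi_p'(0)\|\leqslant C/p$. Finally, \eqref{2.4} and \eqref{4.1} give
\[
\phi_p'(0)=\theta+\tfrac12\delta\widehat k+\cO(p^{-1})=\cO(p^{-1}).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{t4.4}}
Let $C$ be the constant in \eqref{5.4}. The operator $K$ is compact on $L^2$. Hence there is a finite dimensional space $Y$, spanned by coexact eigenforms of $\delta d$, such that $C\|K\theta\|\leqslant\frac18\|\theta\|$ for all coexact $\theta\perp Y$. By \eqref{5.4}, for large $p$ we have $\|T_p\theta\|\leqslant\frac14\|\theta\|$ for all $\theta\in\cX^2$ orthogonal to $Y$. By Lemma \ref{l5.2}, applied to a basis of $Y$, the same bound holds on $Y$ for large $p$. Decomposing any $\theta\in\cX^2$ along $Y$ and $Y^\perp$ proves Theorem \ref{t4.4}, and with it Theorems \ref{t0.1} and \ref{t0.2}. \qed

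\end{document}
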